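# On the Undecidability of Quadratically Invariant $\mathcal H_\infty$ Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the information constraint of a decentralized control problem is quadratically invariant, optimal synthesis is a convex problem in infinitely many variables. For the $\mathcal H_2$ norm it reduces to a finite computation, and it has been open whether the same holds for the $\mathcal H_\infty$ norm. We show that it does not. No algorithm decides whether a controller satisfying a quadratically invariant sparsity constraint can bring the $\mathcal H_\infty$ norm below a given level. This holds for five subcontrollers and stable plants of fixed dimensions, and it persists when nonlinear time-varying controllers are allowed. Hence there is no exact test by Riccati equations or linear matrix inequalities constructed from the data, and no computable bound on the controller order. We also show that multiobjective $\mathcal H_\infty$ synthesis is undecidable.

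## I. Introduction

Decentralized control has been known to be difficult since Witsenhausen's counterexample [1], and complexity theory has made the difficulty precise in several settings [2], [3]. It is usually attributed to a loss of convexity.

Rotkowitz and Lall [4] showed that convexity is recovered when the information constraint is *quadratically invariant* (QI). Rotkowitz and Martins [5] then proposed to bound a general problem from both sides by passing to the nearest QI superset and subset of its constraint. In this approach the QI problems are the ones regarded as solvable. They are infinite-dimensional, however, so convexity alone does not provide a finite solution.

For the $\mathcal H_2$ norm, a finite solution was given in [4]. For the $\mathcal H_\infty$ norm, the general methods optimize over growing finite-dimensional families of controllers [6]–[8]. Exact tests are known in special cases: Riccati equations for centralized control [9], and linear matrix inequalities (LMIs) for nested structures [10] and for strongly connected delay patterns [11]. In solving the nested case, Scherer [10] pointed to general partially ordered structures, QI constraints and multiobjective control as problems that remained open.

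The closest negative results are those of Stoustrup and Niemann [12], who showed that near-optimal decentralized controllers may need unbounded order, and of Megretski [13], who found structured model matching problems with non-rational optimal solutions. Neither excludes an exact test whose size depends on the plant and on the requested performance level. Recent undecidability results such as [14], [15] concern the stability of nonlinear dynamics.

In this paper we show that no exact test exists. Given a polynomial $p$ with integer coefficients, we construct a stable plant with five non-communicating subcontrollers. The constraint is QI and the open-loop norm is one. Some admissible controller achieves a norm below one if and only if $p$ has an integer zero. It is therefore undecidable even whether the zero controller is optimal.

The proof works on the dual side. A certificate that the zero controller is optimal is a family of functions on the unit circle, subject to pointwise LMIs and to analyticity conditions. These constraints are convex, yet they can force functions which oscillate infinitely often near one frequency. We arrange for the phases of these functions to run through all tuples of integers. One more pointwise inequality then says that no tuple is a zero of $p$. Encoding Diophantine equations in oscillating functions of one variable goes back to Richardson [16]; see also [17]. The main work here is to generate suitable functions from convex constraints with rational data.

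**Paper organization:** Section II fixes notation and states the results we quote. Section III formulates the synthesis problem. Section IV encodes Diophantine equations in convex constraints on the circle, and Section V converts these to control problems and proves the main theorem. Section VI treats nonlinear time-varying controllers, Section VII gives an example, and Section VIII concludes.

## II. Preliminaries

We work in discrete time and write transfer functions in the unit delay $\lambda$. On the unit circle $\mathbb T$ we put $\lambda=e^{\mathrm i\theta}$, and $\int$ denotes the mean over $\mathbb T$ when no other domain is shown. The space $\mathcal{RH}_\infty$ consists of the real rational matrices with no poles in the closed unit disc. The norm $\|\cdot\|_\infty$ is the maximum over $\mathbb T$ of the largest singular value. We write $\operatorname{Herm}X=(X+X^*)/2$.

For a plant $P$ with control channel $G=P_{22}$, the closed-loop map is
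$$f(P,K)=P_{11}+P_{12}K(I-GK)^{-1}P_{21}.$$

### A. Functions on the circle

Let $H^\infty$ be the space of bounded analytic complex functions on the disc, identified with their boundary values, and let $H_0^\infty$ be the subspace vanishing at the origin. We use three standard facts [18].

- A bounded function $F$ on $\mathbb T$ lies in $H^\infty_0$ if and only if $\int F\lambda^k=0$ for all $k\ge0$.
- An element of $H^\infty$ with constant real or imaginary part on $\mathbb T$ is constant.
- If $\rho$ is measurable and lies between two positive constants, there is a unique *outer function* $W$ with $W,1/W\in H^\infty$, $W(0)>0$, and $|W|=\rho$ almost everywhere (a.e.) on $\mathbb T$. The function $\log|W|$ is the Poisson integral of $\log\rho$.

### B. Decision problems

We quote two theorems.

*Davis–Putnam–Robinson–Matiyasevich* [19]. There are integers $d,g\geq 1$ for which the following set is complete among the recursively enumerable sets, and in particular undecidable: the polynomials $p\in\mathbb Z[X_1,\dots,X_d]$ of degree at most $g$ that have a zero in $\mathbb Z^d$.

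*Tarski* [20]. There is an algorithm that decides first-order sentences about the ordered field of real numbers.

## III. Optimal Control Under Quadratic Invariance

A sparsity constraint $S$ is the set of causal controllers in which prescribed entries vanish. It is QI under $G$ if $KGK\in S$ for all $K\in S$. We study the standard suboptimal synthesis problem.

**Problem 1.** Given a plant $P$ with rational coefficients, a sparsity constraint $S$ that is QI under $G$, and a rational $\gamma>0$, decide whether some stabilizing finite-dimensional $K\in S$ satisfies $\|f(P,K)\|_\infty<\gamma$.

All of our plants have the form
$$z_1=\lambda w_1-U(\lambda)u,\qquad z_2=u,\qquad y=Vw_1+w_2, \tag{1}$$
where $U$ is a polynomial matrix of degree at most two and $V$ is constant. Here $G=0$, so every $S$ is QI, and $K$ is stabilizing if and only if $K\in\mathcal{RH}_\infty$. The usual regularity assumptions hold, since $P_{12}$ has full column rank and $P_{21}$ has full row rank at every $\lambda$. The closed-loop map
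$$f(P,K)=\begin{bmatrix}\lambda I-UKV&-UK\\ KV&K\end{bmatrix}$$
is affine in $K$, and $\|f(P,0)\|_\infty=1$. The first lemma says when this can be improved.

**Lemma 1.** *Let $P$ have the form (1) and let $K\in\mathcal{RH}_\infty$. If $\|f(P,K)\|_\infty<1$, or merely $\|\lambda I-UKV\|_\infty<1$, then*
$$\operatorname{Herm}(\lambda^{-1}UKV)\succ0\quad\text{on }\mathbb T. \tag{2}$$
*Conversely, if (2) holds, then $\|f(P,\mu K)\|_\infty<1$ for all small $\mu>0$.*

*Proof.* If $\|I-X\|<1$ then $\operatorname{Herm}X\succ0$, which gives the first claim. For the second, the matrix in (2) is at least $cI$ for some $c>0$. There is then a constant $C$ such that, for $\mu\le1$, all $\lambda\in\mathbb T$ and all unit vectors $w=(w_1,w_2)$,
$$|f(P,\mu K)w|^2\le1-|w_2|^2-2\mu c|w_1|^2+C\mu|w_2|+C\mu^2.$$
Since $C\mu|w_2|\le\frac12|w_2|^2+\frac12C^2\mu^2$, the right side is at most $1-\min\{\frac12,2\mu c\}+O(\mu^2)$. ∎

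## IV. Convex Constraints on the Unit Circle

This section studies the problems that will be dual to (2).

**Definition.** A *program* has unknowns $x_1,\dots,x_n\in L^\infty(\mathbb T;\mathbb R)$ and constraints
$$|x_k|\le R\quad\text{a.e., for all }k, \tag{3}$$
$$A(\theta,x):=A_0+A'\cos\theta+A''\sin\theta+\sum_kx_k(\theta)A_k\succeq0\quad\text{a.e.}, \tag{4}$$
$$x_k+\mathrm ix_l\in H_0^\infty\quad\text{for }(k,l)\in\mathcal E. \tag{5}$$
Here $R>0$ is rational, the matrices are rational and symmetric, and $\mathcal E$ is a set of index pairs. The *dimensions* of the program are $n$, $|\mathcal E|$ and the size of the matrices.

A program *determines* a function $a$ if it has a solution and a designated unknown equals $a$ in every solution. A real function $a$ is *constructible* if some program determines both $a$ and $a^2$. A complex function is constructible if its real and imaginary parts are.

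Programs can be merged or extended by taking direct sums in (4). When doing so, we move the old bounds (3) into (4) and raise $R$ as needed. Rational affine equations are imposed as pairs of inequalities.

### A. Constructible functions

We start with the operations that preserve constructibility.

**Lemma 2.** *Rational constants, $\cos\theta$ and $\sin\theta$ are constructible. If $a$ and $b$ are real and constructible, then so are:*

1. *$a+b$ and $ab$;*
2. *$a/b$, provided $b\ne0$ a.e. and $a/b$ is bounded;*
3. *$\sqrt a$ if $a\ge0$, and hence in general $|a|$, $\min\{a,b\}$ and $\max\{a,b\}$;*
4. *$\operatorname{Im}F$ and the constant $F(0)$, provided $F\in H^\infty$, $\operatorname{Re}F=a$ and $F(0)$ is real;*
5. *the outer function of modulus $a$, provided $a$ is bounded below by a positive constant.*

*Each new program can be computed from the old ones and from a rational bound on $|a/b|$, $|F|$ or $1/a$ in cases 2, 4 and 5 respectively. Its dimensions depend only on the old dimensions.*

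*Proof.* Rational constants are immediate. The constraints $x\ge\cos^2\theta$ and $x'\ge\sin^2\theta$ are $2\times2$ LMIs, and together with $x+x'=1$ they determine both squares.

Let $a$ be constructible and let $x$ be *any* unknown, with bound $C$. The equation $x'=ax$ can be imposed by
$$\begin{bmatrix}1&a&x\\ a&a^2&x'\\ x&x'&C^2\end{bmatrix}\succeq0, \tag{6}$$
because the Schur complement of the leading entry is
$$\begin{bmatrix}0&x'-ax\\ x'-ax&C^2-x^2\end{bmatrix}.$$
In particular, we may multiply unknowns by $\cos\theta$ and $\sin\theta$. A real unknown $c$ is constant if and only if $\lambda c\in H_0^\infty$. So we may also impose that $F\in H^\infty$ has the real value $c$ at the origin, by requiring that $c$ be constant and $F-c\in H_0^\infty$.

*1)* By (6) we determine $ab$, then $(ab)^2=a\cdot(a\cdot b^2)$ and $(a+b)^2=a^2+2ab+b^2$.

*2)* Impose $bx=a$ and $b^2x'=a^2$.

*3)* Impose
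$$\begin{bmatrix}a&x\\ x&1\end{bmatrix}\succeq0,\qquad\begin{bmatrix}x&a\\ a&ax\end{bmatrix}\succeq0.$$
These say that $x^2\le a$, $x\ge0$ and $ax^2\ge a^2$. Their only solution is $x=\sqrt a$, whose square is already determined.

*4)* Write $F=a+\mathrm ih$ and $c=F(0)$. Given a real function $x$, there is at most one real constant $c'$ and one real function $x'$ with $x-c'+\mathrm ix'\in H_0^\infty$. We use this three times.

- The relation $F-c\in H_0^\infty$ determines $c$ and $h$. By (6), $ca$ and $2ah$ are then determined.
- The relation $cF-c^2\in H_0^\infty$ determines $c^2$.
- The relation $-\mathrm i(F^2-c^2)=2ah+\mathrm i(h^2-a^2+c^2)\in H_0^\infty$ determines $h^2$. This is Cotlar's identity for the conjugate function.

*5)* Let $W$ be the outer function. We use its classical extremal property. Take unknowns $F,F'\in H^\infty$ with real values $c,c'$ at the origin, and impose
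$$|F|\le a,\qquad|F'|\le1/a,\qquad\begin{bmatrix}c&1\\1&c'\end{bmatrix}\succeq0.$$
The first two conditions are second-order cone constraints, hence LMIs. The pair $(W,1/W)$ is a solution. In any solution, $F/W$ and $F'W$ are bounded by one, and their values at the origin are positive with product $cc'\ge1$. The maximum principle gives $F=W$. The same construction applied to $a^2$ determines $W^2$. The squares of $\operatorname{Re}W$ and $\operatorname{Im}W$ are $(a^2\pm\operatorname{Re}W^2)/2$.

In every case, rational bounds for the new unknowns follow directly from the given ones. ∎

### B. Polynomial phases

The function
$$\tau(\lambda)=\frac1\pi\log\Big(\mathrm i\,\frac{1+\lambda}{1-\lambda}\Big)$$
maps the disc conformally onto the strip $0<\operatorname{Im}\tau<1$, with $\tau(0)=\mathrm i/2$. Put
$$t=\frac1\pi\log|\cot(\theta/2)|.$$
Then $\tau=t+\mathrm i$ on the upper semicircle and $\tau=t$ on the lower one. The arc $\mathcal A=\{-\pi/2<\theta<0\}$ corresponds to the positive real axis.

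**Lemma 3.** *The constant $\pi$, the indicator function $\chi$ of the upper semicircle, and the functions $\min\{1,|bt|^{-\beta}\}$ are constructible, for every positive integer $b$ and positive dyadic rational $\beta$.*

*Proof.* We have $\chi=(1+\sin\theta/|\sin\theta|)/2$. The function $F=(\lambda^{-1}-\lambda)(\tau-\mathrm i/2)$ lies in $H^\infty$, with $F(0)=2/\pi$ and boundary values
$$F=|\sin\theta|-2\mathrm i\,t\sin\theta.$$
Since $|\sin\theta|=1/\cosh\pi t$, we have $|F|\le2$. By Lemma 2, $\pi$ and $t\sin\theta$ are constructible. So is
$$\min\{1,|bt|^{-1}\}=\frac{|\sin\theta|}{\max\{|\sin\theta|,\,b|t\sin\theta|\}},$$
and its dyadic powers are obtained by square roots and products. ∎

The next lemma is the key step. An outer function on the strip acts as an integrator: its phase on one edge is close to the integral of its log-modulus on the other. This produces a prescribed oscillation up to a constant of integration, which we cancel by combining two scalings of the same function.

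**Lemma 4.** *Let $j,r$ be positive integers, and let $M\ge8\max\{j,r\}$ be a power of two. On $\mathcal A$, put $\sigma=t^{1/M}$. One can compute a program for a constructible function $E$ such that $E=e^{\mathrm i\Theta}$ on $\mathcal A$, where $\Theta$ is real and continuous and*
$$|\Theta-2\pi r\sigma^j|\le\sigma^{-M/4}\qquad\text{whenever }\sigma\ge64. \tag{7}$$

*Proof.* Set
$$b=2^M,\qquad\beta=1-\frac jM\ge\frac78,\qquad c=\frac{2\pi rj}{M(2^j-1)}<1,$$
and define the even functions
$$a(t)=c\min\{1,|t|^{-\beta}\},\qquad\ell(t)=b\log(1+a(bt))-\log(1+a(t)).$$
The function
$$\rho=1-\chi+\chi\,\frac{(1+a(bt))^b}{1+a(t)}$$
lies between $1/2$ and $2^b$, and it is constructible by Lemmas 2 and 3. Hence so is the outer function $W$ of modulus $\rho$. We take $E=\overline W$.

*The phase of $W$.* On the strip, write $\log W=\phi+\mathrm i\psi$ with $\psi(\mathrm i/2)=0$. The bounded harmonic function $\phi$ equals $\ell$ on the upper edge and $0$ on the lower edge, so
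$$\phi(t+\mathrm iv)=\int_{\mathbb R}\frac{\sin\pi v}{2(\cosh\pi(t-x)+\cos\pi v)}\,\ell(x)\,dx.$$
This formula extends $\phi$ harmonically across $v=0$. There $\partial_v\phi=\kappa*\ell$, where
$$\kappa(x)=\frac\pi4\operatorname{sech}^2\frac{\pi x}2$$
is an even probability density of variance $1/3$.

Since $\phi$ is even in $t$, the Cauchy–Riemann equations show that $\psi$ is constant on the line $t=0$. Thus $\psi(0)=0$. They also give $\partial_t\psi=-\kappa*\ell$ on the lower edge. Let $\Lambda(t)=\int_0^t\ell$, which is odd. On the lower edge we obtain
$$E=e^{\mathrm i\Theta},\qquad\Theta=-\psi=\kappa*\Lambda.$$

*The integral $\Lambda$.* Let $\Lambda_0(t)=\int_0^t\log(1+a)$. For $t\ge1$,
$$\Lambda_0(t)=\frac{cM}j\,t^{j/M}+C_0+\int_t^\infty\big(a-\log(1+a)\big)$$
for a constant $C_0$. The last term lies in $[0,t^{-1/2}]$, because $0\le a-\log(1+a)\le a^2/2$ and $2\beta-1\ge3/4$. Now $\Lambda(t)=\Lambda_0(bt)-\Lambda_0(t)$, so $C_0$ cancels. As $b^{j/M}=2^j$, the choice of $c$ gives
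$$|\Lambda(t)-2\pi r\sigma^j|\le t^{-1/2}.$$

*The convolution.* We have $|\ell(x)|\le b\min\{1,|x|^{-1/2}\}$. Treating $|x|\le t/2$ and $|x|>t/2$ separately gives, for $t\ge1$,
$$|\Lambda(t-x)-\Lambda(t)|\le2b(|x|+x^2)\,t^{-1/2}.$$
The integral of $|x|+x^2$ against $\kappa$ is at most $3^{-1/2}+3^{-1}<1$. Therefore
$$|\Theta-2\pi r\sigma^j|\le3b\,t^{-1/2}=3(4/\sigma)^{M/2}.$$
For $\sigma\ge64$ we have $4/\sigma\le\frac12\sigma^{-1/2}$, and (7) follows because $M\ge8$. ∎

### C. Diophantine equations

When $\sigma$ is very close to an integer $N$, the fractional parts of its successive powers reveal the base-$N$ digits of a fixed multiple of $\sigma-N$. We use these digits as the arguments of $p$.

**Lemma 5.** *Given $p\in\mathbb Z[X_1,\dots,X_d]$ of degree at most $g$, one can compute a program that has a solution if and only if $p$ has no zero in $\mathbb Z^d$. Its dimensions depend only on $d$ and $g$.*

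*Proof.* We may assume that $g$ is a power of two. Put
$$m=d+1,\qquad D=(2m)!,\qquad\nu=\frac1{2g},$$
and let $M$ be the least power of two with $M\ge8D$. Let $E_0$ be the function of Lemma 4 for $j=r=1$. For $k=1,\dots,m$, let $E_k$ be the function for $j=m+k$ and $r=D/(m+k)$. On $\mathcal A$, write $E_k=e^{2\pi\mathrm i\alpha_k}$ with $|\alpha_k|\le1/2$, so that $4|\alpha_k|\le|E_k-1|$. Define
$$\xi_k=\frac{\sigma}{2\pi}\operatorname{Im}E_k,\qquad k=1,\dots,d.$$
For an integer $\sigma_0\ge64$ to be chosen, let $Z$ be the open subset of $\mathcal A$ on which
$$\begin{gathered}\sigma>\sigma_0,\qquad|E_0-1|<\sigma^{-m},\qquad|p(\xi)|<\tfrac12,\\ |E_k-1|<\sigma^{\nu-1}\quad(k=1,\dots,m).\end{gathered} \tag{8}$$

We first record an estimate. Suppose $\sigma=N+\delta\ge64$, where $N$ is an integer and $|\delta|\le\sigma^{-m}$. For $j=m+k\le2m$, Taylor's formula gives
$$\frac Dj\sigma^j=\frac DjN^j+DN^{j-1}\delta+O(\sigma^{j-2}\delta^2).$$
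The first term on the right is an integer and the last is $O(\sigma^{-2})$. By (7),
$$\alpha_k\equiv DN^{m+k-1}\delta+O(\sigma^{-2})\pmod1,\qquad k=1,\dots,m. \tag{9}$$

*A point of $Z$ gives a zero of $p$.* In this part every implied constant comes from (7) or from Taylor's formula. It is computable from $p$ and does not depend on $\sigma_0$.

At a point of $Z$, the condition on $E_0$ and (7) put $\sigma$ within $\frac14\sigma^{-m}+\sigma^{-M/4}\le\sigma^{-m}$ of an integer $N$. So (9) applies, and it yields
$$N\alpha_k\equiv\alpha_{k+1}+O(\sigma^{-1})\pmod1,\qquad k=1,\dots,d.$$
Since $|\alpha_{k+1}|<\sigma^{\nu-1}$, there are integers $n_k$ with $N\alpha_k=n_k+O(\sigma^{\nu-1})$. Using $\nu\le1/2$, we get
$$\xi_k=\sigma\alpha_k+O(\sigma|\alpha_k|^3)=n_k+O(\sigma^{\nu-1}).$$
Also $|\xi_k|\le\sigma^\nu$. The mean value theorem now gives
$$|p(\xi)-p(n_1,\dots,n_d)|=O(\sigma^{\nu(g-1)}\sigma^{\nu-1})=O(\sigma^{-1/2}).$$
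We compute $\sigma_0$ so that this bound is below $1/2$ for $\sigma>\sigma_0$. Then $p(n_1,\dots,n_d)$ is an integer of modulus less than one, so it is zero.

*A zero of $p$ gives a point of $Z$.* Let $(n_1,\dots,n_d)$ be a zero, and set $n_m=0$. Implied constants may now depend on this zero. For a large integer $N$, consider the point of $\mathcal A$ at which $\sigma=N+\delta$, where
$$DN^m\delta=\sum_{k=1}^dn_kN^{-k}.$$
Then $\delta=O(N^{-m-1})$, and $|E_0-1|=O(N^{-m-1})$ by (7). By (9), $\alpha_k=n_k/N+O(N^{-2})$ for $k=1,\dots,m$. Hence $|E_k-1|=O(1/N)$, and $\xi$ tends to the given zero as $N\to\infty$. So (8) holds for large $N$.

*The program.* Let $\omega=\min\{1,|t|^{-1/M}\}$, which equals $1/\sigma$ on the part of $\mathcal A$ where $\sigma\ge1$. Extend $\xi_k$ to the circle as $\operatorname{Im}E_k/(2\pi\omega)$. Then $Z$ is the set on which all of the functions
$$\begin{gathered}-\sin\theta,\qquad\cos\theta,\qquad\sigma_0^{-1}-\omega,\qquad\omega^{2m}-|E_0-1|^2,\\ \omega^{2-2\nu}-|E_k-1|^2\quad(k=1,\dots,m),\qquad\omega^{2g}\big(\tfrac14-p(\xi)^2\big)\end{gathered}$$
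are positive. The last one is a polynomial in $\omega$, $1/\pi$ and the $\operatorname{Im}E_k$. All of them are therefore constructible, and so is their minimum $h$.

Take a program that determines $h$ and add the constraint $h\le0$. The result has a solution if and only if $Z$ has measure zero. Since $Z$ is open, this happens if and only if $Z$ is empty.

The coefficients of $p$ and the number $\sigma_0$ enter only as rational constants. The sequence of operations, and hence the dimensions, depend only on $d$ and $g$. ∎

## V. Undecidability

Our main result will be that Problem 1 is undecidable. Two more lemmas lead from programs to plants.

### A. Duality

The first is a theorem of alternatives.

**Lemma 6.** *From a program one can compute square matrices $T_1,\dots,T_r$, with entries in the rational span of $\lambda^{-1},1,\lambda$, such that $\Phi(q)=\sum_kq_kT_k$ has the following properties.*

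1. *If the program has no solution, then $\operatorname{Herm}\Phi(q)\succ0$ on $\mathbb T$ for some vector $q$ of real polynomials.*
2. *If the program has a solution, then this holds for no $q\in\mathcal{RH}_\infty$.*

*The number and size of the $T_k$ depend only on the dimensions of the program.*

*Proof.* Call $(Q,q_0,(q_{kl})_{(k,l)\in\mathcal E})$ a *certificate* if the matrix $Q$ and the scalars $q_0,q_{kl}$ are complex functions analytic on the closed disc such that, on $\mathbb T$,
$$\operatorname{Herm}Q\succ0\qquad\text{and}\qquad\operatorname{Re}\psi_v<0\quad\text{for all }v\in\{-R,R\}^n,$$
where
$$\psi_v=\operatorname{tr}\big(QA(\theta,v)\big)+\sum_{(k,l)\in\mathcal E}q_{kl}(v_k+\mathrm iv_l)+\lambda q_0.$$

Suppose there are both a certificate and a solution $x$. Since $\psi_v$ is affine in $v$, we have $\operatorname{Re}\psi_{x(\theta)}<0$ a.e. But the first term of $\psi_{x(\theta)}$ has nonnegative real part by (4), and the other terms have mean zero by (5) and analyticity. This is a contradiction.

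Suppose next that there is no solution. The set $\mathcal B$ defined by (3) is convex and weak-$*$ compact. For a continuous function $Y$ with real positive semidefinite values, and complex polynomials $q_{kl}$, consider the functional
$$J(x)=\int\Big[\operatorname{tr}\big(YA(\theta,x)\big)+\operatorname{Re}\sum_{(k,l)\in\mathcal E}q_{kl}(x_k+\mathrm ix_l)\Big].$$
These functionals are affine and weak-$*$ continuous, and they form a convex cone. A point $x\in\mathcal B$ satisfies (4) and (5) if and only if all of them are nonnegative at $x$.

By compactness, finitely many of them have no common nonnegative point in $\mathcal B$. They map $\mathcal B$ onto a compact convex set disjoint from the nonnegative orthant. Separating the two sets gives a nonnegative combination $J$ with $\max_{\mathcal B}J<0$.

This maximum equals $\int h$, where $h(\theta)$ is the largest value of the integrand over $v\in\{-R,R\}^n$. The function $h$ is continuous. Replace $Y$ by a Fejér mean of high order plus a small multiple of $I$. Then $Y$ is a positive definite trigonometric polynomial, and still $\int h<0$. Write $Y=\operatorname{Herm}Q$ with $Q$ a polynomial. Finally, choose a polynomial $q_0$ such that $\operatorname{Re}(\lambda q_0)$ is uniformly within $\frac12|\int h|$ of the mean-zero function $(\int h)-h$. This gives a polynomial certificate.

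It remains to pass to real coefficients. The certificate conditions read $\operatorname{Herm}\Psi\succ0$, where $\Psi=\operatorname{diag}(Q,(-\psi_v)_v)$. Write each complex unknown as $q'+\mathrm iq''$, where $q'$ and $q''$ have real coefficients, and list all these parts as $q_1,\dots,q_r$. Then $\Psi=\sum_kq_k(\Psi_k'+\mathrm i\Psi_k'')$, where the entries of $\Psi'_k$ and $\Psi''_k$ lie in the rational span of $\lambda^{-1},1,\lambda$. Put
$$T_k=\begin{bmatrix}\Psi_k'&-\Psi_k''\\ \Psi_k''&\Psi_k'\end{bmatrix}.$$
At each $\lambda\in\mathbb T$, the matrix $\Phi(q)$ is unitarily similar to $\operatorname{diag}\big(\Psi(\lambda),\overline{\Psi(\bar\lambda)}\big)$. So $\operatorname{Herm}\Phi(q)\succ0$ on $\mathbb T$ if and only if $\operatorname{Herm}\Psi\succ0$ on $\mathbb T$. ∎

### B. Five subcontrollers

Each $q_k$ may occur in many entries of $\Phi(q)$, and a sparsity constraint cannot require entries of $K$ to be equal. We deal with this using four subspaces that are jointly preserved only by scalar matrices. Such quadruples are classical [21].

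**Lemma 7.** *Let $\Phi$ be as in Lemma 6. One can compute a plant of the form (1) and a constraint $S$, consisting of the controllers $K=\operatorname{diag}(K_0,\dots,K_4)$, with the following properties.*

1. *If $K\in S\cap\mathcal{RH}_\infty$ satisfies (2), then $\operatorname{Herm}\Phi(K_0)\succ0$ on $\mathbb T$.*
2. *If $\operatorname{Herm}\Phi(q)\succ0$ on $\mathbb T$ for a real polynomial vector $q$, then some polynomial $K\in S$ satisfies (2).*

*The dimensions depend only on the number and size of the $T_k$.*

*Proof.* Let the $T_k$ be $s\times s$, and put $L=2s+1$. Identify $\mathbb R^L$ with $\mathcal P_s\oplus\mathcal P_{s-1}$, where $\mathcal P_k$ is the space of real polynomials in $X$ of degree at most $k$. Let $\Pi_1,\dots,\Pi_4$ be rational projections onto
$$\mathcal P_s\oplus0,\qquad0\oplus\mathcal P_{s-1},\qquad\{(h,h)\},\qquad\{(Xh,h)\},$$
where $h$ ranges over $\mathcal P_{s-1}$.

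A linear map preserving all four subspaces has the form $Y\oplus Y'$, with $Yh=Y'h$ and $Y(Xh)=XY'h$ for $h\in\mathcal P_{s-1}$. Then $Y(X^k)=X^kY(1)$ for $k\le s$. Taking $k=s$ shows that $Y(1)$ is constant, so the map is scalar.

Under the trace pairing, a matrix annihilates $\Pi_j\mathbb R^{L\times L}(I-\Pi_j)$ exactly when it preserves the range of $\Pi_j$. The sum of these four spaces is thus annihilated by the scalars and by nothing else, so it is the space of matrices of trace zero.

For an $L\times L$ array of $s\times s$ blocks, let $\operatorname{Tr}$ denote the sum of the diagonal blocks. Put $U_j=\Pi_j\otimes I_s$ and $V_j=(I-\Pi_j)\otimes I_s$. Tensoring the last conclusion with $\mathbb R^{s\times s}$ gives
$$\sum_{j=1}^4U_j\,\mathbb R^{Ls\times Ls}\,V_j=\ker\operatorname{Tr}. \tag{10}$$

Next, let $e_1,\dots,e_s$ be the standard basis of $\mathbb R^s$, and let $C_l=\lambda\,[\,T_1e_l\ \cdots\ T_re_l\,]$. This is a polynomial matrix of degree at most two, and
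$$\lambda\Phi(q)=\sum_{l=1}^sC_l\,q\,e_l^T. \tag{11}$$
Let $U_0$ be the block column $(C_1,\dots,C_s,0,\dots,0)$ and $V_0$ the block row $(e_1^T,\dots,e_s^T,0,\dots,0)$, each with $L$ blocks. Let $U$ be the block row of $U_0,\dots,U_4$ and $V$ the block column of $V_0,\dots,V_4$. The block $K_0$ is $r\times1$ and the other four are $Ls\times Ls$. By (10) and (11),
$$UKV=\sum_{j=0}^4U_jK_jV_j,\qquad\operatorname{Tr}(UKV)=\lambda\Phi(K_0).$$

The diagonal blocks of a positive definite matrix are positive definite, which proves the first claim. For the second, take $K_0=q$. The polynomial matrix $L^{-1}I_L\otimes\lambda\Phi(q)-U_0qV_0$ has block trace zero. Applying (10) to each of its coefficients gives polynomials $K_1,\dots,K_4$ with
$$\lambda^{-1}UKV=L^{-1}I_L\otimes\Phi(q),$$
and (2) follows. ∎

### C. Main result

We can now state and prove the main theorem.

**Theorem 8.** *There is an algorithm which, given $p\in\mathbb Z[X_1,\dots,X_d]$ of degree at most $g$, produces a plant $P$ of the form (1) with rational coefficients and a QI constraint $S$ with five diagonal blocks, such that the following are equivalent:*

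- *(a) $p$ has a zero in $\mathbb Z^d$;*
- *(b) some finite impulse response $K\in S$ satisfies $\|f(P,K)\|_\infty<1$;*
- *(c) some stabilizing finite-dimensional $K\in S$ satisfies $\|f(P,K)\|_\infty<1$.*

*The constraint $S$ and the dimensions of $P$ depend only on $d$ and $g$. Consequently, Problem 1 is undecidable, and is complete among the recursively enumerable sets, even for $\gamma=1$, one fixed $S$, and plants of fixed dimensions.*

*Proof.* Apply Lemmas 5, 6 and 7 in turn.

If (a) holds, the program has no solution. Lemmas 6 and 7 give a polynomial $K\in S$ satisfying (2), and Lemma 1 gives (b). Clearly (b) implies (c). If (c) holds, Lemmas 1 and 7 give $\operatorname{Herm}\Phi(K_0)\succ0$ on $\mathbb T$. By Lemma 6 the program has no solution, and (a) follows from Lemma 5.

Hardness now follows by fixing $d$ and $g$ as in Section II-B. For each controller order, the existence of a stabilizing $K\in S$ of that order with $\|f(P,K)\|_\infty<\gamma$ is a first-order sentence about the reals. By Tarski's theorem, the feasible instances are recursively enumerable. ∎

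**Corollary 9.** *For the instances of Theorem 8:*

1. *No algorithm converts each instance into an equivalent finite system of polynomial equations and inequalities with real algebraic coefficients. This excludes tests by LMIs, Riccati equations, bilinear matrix inequalities and rank conditions, of any size.*
2. *No computable function of the data bounds the least order of a controller solving a feasible instance.*

*Proof.* In either case, Tarski's theorem would decide the instances. ∎

The theorem holds in continuous time as well, since the bilinear transformation preserves stability, sparsity and the $\mathcal H_\infty$ norm. It also holds for diagonal controllers with a fixed number of scalar entries. To see this, give each free entry $K_{kl}$ its own input and measurement by repeating column $k$ of $U$ and row $l$ of $V$. The set of products $UKV$ is unchanged, and Lemma 1 applies as before.

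### D. Multiobjective control

In a multiobjective, or multidisk, problem [22], the controller is unconstrained but several closed-loop maps must meet separate bounds. This convex problem is also undecidable.

**Theorem 10.** *No algorithm decides, given finitely many polynomial matrices $\tilde U_j,\tilde V_j$ with rational coefficients, whether some unstructured $Q\in\mathcal{RH}_\infty$ satisfies $\|\lambda I-\tilde U_jQ\tilde V_j\|_\infty<1$ for all $j$.*

*Proof.* Obtain $\Phi$ from $p$ by Lemmas 5 and 6, and write it as in (11). Let $\Gamma=\mathbb F_2^k\times\mathbb F_2^k$, with characters $\chi_\alpha(j)=(-1)^{\alpha\cdot j}$. Fix a nonzero $b_0\in\mathbb F_2^k$ and put
$$\mathcal R=\{(a,0):a\in\mathbb F_2^k\}\cup\{(a,b_0):a\ne0\},\qquad\mathcal C=\{(0,b):b\ne0\}.$$
These sets are disjoint, and every nonzero element of $\Gamma$ lies in $\mathcal R+\mathcal C$. Choose $k$ so large that $\Gamma$ has $s$ further distinct elements $\zeta_1,\dots,\zeta_s$. For $j\in\Gamma$, define the block row and block column
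$$\tilde U_j=\Big[\ \sum_l\chi_{\zeta_l}(j)C_l\quad\big(\chi_\alpha(j)I_s\big)_{\alpha\in\mathcal R}\ \Big],\qquad\tilde V_j=\begin{bmatrix}\sum_l\chi_{\zeta_l}(j)e_l^T\\ \big(\chi_\beta(j)I_s\big)_{\beta\in\mathcal C}\end{bmatrix}.$$
Let $q$ be the leading $r\times1$ block of $Q$. By orthogonality of characters, the average of $\tilde U_jQ\tilde V_j$ over $j$ is $\lambda\Phi(q)$. If all the norms are below one, Lemma 1 therefore gives $\operatorname{Herm}\Phi(q)\succ0$.

Conversely, suppose $\operatorname{Herm}\Phi(q)\succ0$. The block $Q_{\alpha\beta}$ contributes $\chi_{\alpha+\beta}(j)Q_{\alpha\beta}$ to $\tilde U_jQ\tilde V_j$. These blocks can thus be chosen to cancel every nonconstant character, leaving $\tilde U_jQ\tilde V_j=\lambda\Phi(q)$ for all $j$. By Lemma 1, a small multiple of $Q$ meets all the bounds.

So the bounds can be met if and only if $p$ has an integer zero. ∎

## VI. Nonlinear Time-Varying Control

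The result does not depend on restricting the controller to be linear. Let each control $u_j(n)$, for $j=0,\dots,4$ and $n\ge0$, be any Borel function of the local measurements $y_j(0),\dots,y_j(n)$. The plant starts at rest. We say that the closed loop has *gain below one* if there is $\gamma<1$ with $\|z\|_2\le\gamma\|w\|_2$ for all $w\in\ell_2$.

The proof below uses the Gaussian orthogonality argument behind Radner's theorem [23]. The optimality of linear decisions in minimax teams was studied in [24].

**Theorem 11.** *For the plants of Theorem 8, a controller of this kind with gain below one exists if and only if $p$ has an integer zero.*

*Proof.* If $p$ has a zero, Theorem 8(b) provides the controller. Suppose it has none. By Lemma 1 and Theorem 8, no polynomial $K\in S$ satisfies (2).

Consider the space of Laurent polynomial matrices that have real coefficients and are Hermitian on $\mathbb T$, with the supremum norm. The elements $\operatorname{Herm}(\lambda^{-1}UKV)$, for polynomial $K\in S$, form a subspace which misses the open cone of positive definite elements. By the Hahn–Banach theorem, some positive linear functional $\mathcal L$ with $\mathcal L(I)=1$ vanishes on this subspace.

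On real Laurent row vectors, the form $(a,b)\mapsto\mathcal L(\operatorname{Herm}(a^*b))$ is symmetric, positive semidefinite and shift-invariant. It is therefore the covariance $\mathbb E[(av)(n)\,(bv)(n)]$ of a centered stationary Gaussian vector process $v$. This process satisfies $\mathbb E|v(n)|^2=1$ and
$$\mathbb E\big[v(n-1)^T(UKVv)(n)\big]=0\quad\text{for all polynomial }K\in S.$$

Write $U=\sum_{k=0}^2U^{(k)}\lambda^k$, and let
$$\eta(n)=\sum_{k=0}^2(U^{(k)})^Tv(n+k-1),$$
partitioned like $u$. By stationarity, $\mathbb E[\eta(n)^T(KVv)(n)]=0$. Taking $K$ to have a single monomial entry shows that $\eta_j(n)$ is uncorrelated with $V_jv(n')$ for all $n'\le n$. Since the variables are jointly Gaussian, $\eta_j(n)$ is independent of this whole family.

Suppose a controller has gain $\gamma<1$. Let $w_1=v$ at times $0,\dots,H$ and $w_1=0$ otherwise, and let $w_2=0$. Since $z_2=u$, we have $\mathbb E\|u\|_2^2\le H+1$. Now
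$$\langle\lambda w_1,Uu\rangle=\sum_{n\ge0}u(n)^T\sum_{k=0}^2(U^{(k)})^Tw_1(n+k-1).$$
For $1\le n\le H-1$ the inner sum is $\eta(n)$, so the term has mean zero by independence. The only other nonzero terms have $n\in\{0,H,H+1\}$, and their means are $O(\sqrt H)$ by the Cauchy–Schwarz inequality. Hence
$$\gamma^2(H+1)\ge\mathbb E\|z_1\|_2^2\ge H+1-O(\sqrt H),$$
which is false for large $H$. ∎

## VII. Numerical Example

We illustrate the encoding of Lemma 5 with $p=X_1^2-2X_2^2-1$ and its zero $(3,2)$. Here $m=3$, $D=720$, $\nu=1/4$ and $M=8192$. Take $N=10^6$ and $\sigma=N+\delta$, where $720N^3\delta=3N^{-1}+2N^{-2}$. Modulo one, and with errors below $10^{-25}$,
$$180\sigma^4\equiv3.000002\times10^{-6},\qquad144\sigma^5\equiv2\times10^{-6},\qquad120\sigma^6\equiv0.$$
Thus $\xi\approx(3.000002,\,2.000000)$ and $p(\xi)\approx1.2\times10^{-5}$. All conditions in (8) hold, except possibly $\sigma>\sigma_0$, which is met by increasing $N$.

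The zero is detected at $t\approx10^{49152}$, that is, at a frequency of magnitude about $2e^{-\pi t}$. No practical frequency grid would see it. The obstruction is to exact tests, and it does not argue against approximate design methods such as [6]–[8].

## VIII. Conclusions

We asked whether the convex problems produced by quadratic invariance can be solved exactly in the $\mathcal H_\infty$ norm, as they can in the $\mathcal H_2$ norm. We showed that deciding whether the norm can be brought below a given level is as hard as the halting problem. This is so for five subcontrollers and regular finite impulse response plants of fixed dimensions, with linear or nonlinear controllers. Multiobjective $\mathcal H_\infty$ synthesis is undecidable as well. The exact solutions known for centralized and nested structures therefore cannot be extended to either class.

This bears on the choice of a nearby information constraint. If the aim is an exact $\mathcal H_\infty$ test with a bound on the controller order, quadratic invariance is not enough, and a smaller class such as the nested constraints is needed. Our construction uses five diagonal blocks, while the case of one block is decidable. The cases of two, three and four blocks remain open.
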